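\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Stwo}{\Sigma_2^p}
\newcommand{\unit}{\mathbf{e}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\sloppy

\title{Complexity of the optimal pot problem for DNA self-assembly with flexible tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper determines the complexity of the optimal pot problem
in the flexible-tile model of DNA self-assembly:
given a graph, find the least number of tile types, or of bond-edge types, needed to assemble it.
If other graphs are allowed to assemble as well (Scenario~1),
then minimizing the number of tile types is proved to be NP-complete.
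If no smaller graph may assemble (Scenario~2),
or if, in addition, no other graph of the same order may assemble (Scenario~3),
then both minimization problems are proved to be $\Stwo$-complete,
already for planar graphs of treewidth two.
\end{abstract}

\section{Introduction}

This paper settles the computational complexity of the optimal pot problem,
the basic design problem for DNA self-assembly with flexible tiles.

A flexible tile is a model of a branched DNA molecule.
It has several arms, and each arm carries a cohesive end,
which can bond only to a complementary end.
A pair of complementary ends is called a bond-edge type.
A pot is a finite set of tile types, each available in unlimited supply.
Tiles from a pot bond together until no free ends remain,
and the result is a graph, with tiles for vertices and bonds for edges.

Construction from branched molecules was proposed by Seeman~\cite{Seeman},
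and Chen and Seeman~\cite{ChenSeeman} synthesized a cube out of DNA.
Jonoska, McColm and Staninska~\cite{JonoskaMcColmStaninska}
described by linear equations the proportions in which tiles can occur in the resulting graphs.
Ellis-Monaghan et al.~\cite{EllisMonaghan} posed the design problem:
for a target graph $G$, find a pot with as few tile types, or as few bond-edge types, as possible.
They distinguished three scenarios.
In Scenario~1, the pot only has to produce $G$;
in Scenario~2, it must also produce no graph with fewer vertices;
and in Scenario~3, the graph $G$ must be its only product of the least order.
The minimum numbers of tile types and of bond-edge types in Scenario~$i$
are denoted by $T_i(G)$ and $B_i(G)$.
One always has $B_1(G)=1$.
The other five invariants have been studied for many particular graphs,
such as trees, cycles and complete graphs~\cite{EllisMonaghan},
graphs with appended paths~\cite{GriffinSorrells},
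families of regular graphs~\cite{Baek},
and some Archimedean graphs~\cite{MerrithewSorrells}.
Ashworth et al.~\cite{Ashworth} stated the general question as the \emph{optimal pot problem}
and approached Scenarios~1 and~2 by integer programming.

The closest earlier work on complexity is due to Almod\'ovar et al.~\cite{Almodovar}.
They proved NP-hardness of questions about a \emph{given} pot,
in particular, of whether a pot that produces $G$ also produces a smaller graph.
These results are sometimes summarized
by saying that finding an optimal design is NP-complete~\cite{Almodovar,GriffinSorrells}.
However, the difficulty of checking an arbitrary pot does not determine
the difficulty of finding the best one,
since the designer is free to avoid the pots that are hard to check.
To the author's knowledge, the complexity has not been determined for any of the five invariants.

For rigid square tiles, the corresponding questions have been answered.
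Adleman et al.~\cite{Adleman} proved that minimizing a tile set
that assembles a given shape in a unique way is NP-complete.
Bryans et al.~\cite{Bryans} proved that the problem becomes $\Stwo$-complete
if only the shape, and not the placement of the tiles, has to be unique.
Their constructions rely on geometric obstruction, which has no counterpart for flexible tiles.

In this paper, it is proved that deciding whether $T_1(G) \leqslant k$ is NP-complete,
and that the same problem for each of $T_2$, $B_2$, $T_3$ and $B_3$ is $\Stwo$-complete.

The model is defined in Section~\ref{section_definitions}.
Section~\ref{section_upper} recalls that the existence of a small product
depends only on the quantities of tiles, which have to satisfy certain balance equations,
and establishes the upper bounds.

The proofs of $\Stwo$-hardness have two common steps.
In Section~\ref{section_packing}, a quantified formula is reduced to a packing problem,
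in which one player adjusts some of the constraints,
and the other tries to improve a known solution.
Section~\ref{section_frames} translates this problem into graphs.
Paths attached to the graph use up all the tile types and bond-edge types that the designer may spend,
so that the rest of the graph has to be assembled by reusing them.

All hardness results are proved in Section~\ref{section_hardness}.
The main task there is to show that the reuse can be done only in the intended ways.
In Scenario~2, this is ensured by two long paths, which serve as rulers:
every unintended tile leads to a smaller product.
In Scenario~3, it is ensured by exchanging the ends of equally labelled edges.

Note that, unless $\mathrm{NP}=\mathrm{coNP}$,
the four problems for Scenarios~2 and~3 are not in NP.
Under the same assumption, none of them can be expressed
as the feasibility of an integer linear program constructed in polynomial time.

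\section{Tiles, pots and assembly designs}\label{section_definitions}

The definitions in this section are those of Ellis-Monaghan et al.~\cite{EllisMonaghan}.
Bond-edge types are called \emph{labels} for short,
and each label $a$ gives two complementary cohesive ends, $a$ and $\hat{a}$.

\begin{definition}
A \emph{tile} is a finite multiset of cohesive ends.
A \emph{pot} is a finite set of tiles.
\end{definition}

A way to put a graph together from tiles is recorded on its edges.

\begin{definition}
An \emph{assembly design}, or simply a \emph{design}, of a graph $H$
assigns a direction and a label to every edge.
The tile of a vertex $v$ has an end $a$ for each edge labelled $a$ that leaves $v$,
and an end $\hat{a}$ for each edge labelled $a$ that enters $v$.
A pot $P$ \emph{realizes} a non-empty finite connected graph $H$
if $H$ has a design with all tiles in $P$.
\end{definition}

As usual in this model, realized graphs may have loops and multiple edges.
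For instance, the pot with the single tile $\{a,\hat{a}\}$ realizes all cycles, including a loop.
The target graph $G$ is always connected and simple, and has at least one edge.
Its set of vertices is denoted by $V$, and $n=|V|$.

\begin{definition}
A pot $P$ satisfies
\begin{itemize}
\item \emph{Scenario~1} for $G$, if it realizes $G$;
\item \emph{Scenario~2} for $G$, if it realizes $G$ and no graph with fewer than $n$ vertices;
\item \emph{Scenario~3} for $G$, if it realizes $G$,
	and every graph with at most $n$ vertices that it realizes is isomorphic to $G$.
\end{itemize}
The least number of tiles in a pot satisfying Scenario~$i$ is $T_i(G)$,
and the least number of labels in such a pot is $B_i(G)$.
\end{definition}

Removing the tiles not used in a design of $G$ preserves each of these conditions.
Hence it is enough to consider the pot formed by the tiles of a single design of $G$,
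and a design is said to satisfy a scenario if this pot does.
Giving all edges different labels satisfies Scenario~3, so the minima exist.
Renaming the labels, or reversing all edges with a given label,
changes neither the number of tiles nor the realized graphs.

The \emph{decision problem} for an invariant asks, given $G$ and an integer $k$,
whether the invariant is at most $k$.

\section{The optimal pot problems are in $\Stwo$}\label{section_upper}

To verify Scenario~2, there is no need to look at the edges of the smaller graphs,
because it is enough to count cohesive ends.

Fix a design of $G$.
For a vertex $v$, let $z(v)$ be the integer vector indexed by labels,
whose coordinate $a$ is the number of edges labelled $a$ that enter $v$
minus the number of those that leave $v$.
For a multiset $X$ of vertices, let $z(X)$ be the sum of their vectors,
and let $|X|$ be their number, both with multiplicities.
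The multiset is called \emph{balanced} if $z(X)=0$.
In particular, $V$ is balanced.
The unit vector of a label $a$ is denoted by $\unit_a$.

The first part of the next lemma is the standard counting criterion
for flexible tiles~\cite{JonoskaMcColmStaninska,EllisMonaghan};
the same criterion for graphs over a signature
is proved by Martynova~\cite[Lemma~1]{Martynova}.

\begin{lemma}\label{lemma_balance}
A design of $G$ satisfies Scenario~2 if and only if
every non-empty balanced multiset has at least $n$ elements.

If it does, and if $z(Y)=z(X)$ for a proper subset $X$ of $V$ and a multiset $Y$,
then $|Y| \geqslant |X|$.
\end{lemma}

\begin{proof}
In a realized graph, every edge labelled $a$ accounts for one end $a$ and one end $\hat{a}$.
Choosing for each of its vertices a vertex of $G$ with the same tile
therefore gives a balanced multiset.
Conversely, the tiles of a non-empty balanced multiset $X$
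have equally many ends $a$ and $\hat{a}$, for each $a$.
Join these ends in pairs in any way.
Every connected component of the result is realized and has at most $|X|$ vertices.

For the second part, the sum of $Y$ and $V \setminus X$ is non-empty and balanced,
and has $n-|X|+|Y|$ elements.
\end{proof}

Scenario~3 also involves graph isomorphism, but this does not raise the complexity.
By a theorem of Sch\"oning~\cite{Schoning},
the class $\Stwo$ relative to an oracle for graph isomorphism is equal to $\Stwo$.

\begin{theorem}\label{theorem_upper}
The decision problem for $T_1$ is in NP.
The decision problems for $T_2$, $B_2$, $T_3$ and $B_3$ are in $\Stwo$.
\end{theorem}

\begin{proof}
The algorithm guesses a design of $G$ and counts its tiles or its labels.
For Scenario~1, nothing more is needed.
By Lemma~\ref{lemma_balance}, the condition of Scenario~2 is in coNP.
A violation of Scenario~3 is witnessed by a connected graph with at most $n$ vertices
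that is not isomorphic to $G$, together with a design using only the guessed tiles.
The degrees in this graph are at most those in $G$, so the witness has polynomial size,
and it can be checked with an oracle for graph isomorphism.
It remains to apply Sch\"oning's theorem.
\end{proof}

\section{Reducing a quantified formula to a packing problem}\label{section_packing}

The starting point is the following $\Stwo$-complete problem~\cite{Stockmeyer,Wrathall}.
Given a 3-CNF formula $\varphi$ in variables $u_1,\ldots,u_s$ and a number $q \leqslant s$,
is there an assignment to $u_1,\ldots,u_q$ that has no extension satisfying $\varphi$?

Imagine a packing that contains one copy of each of several items.
A change of this packing is described by an integer vector $\delta$,
with item $j$ taken $1+\delta_j$ times.
The formula will be encoded by the set of permitted changes.

\begin{definition}
A \emph{system} consists of a set $J$ of $m$ \emph{items},
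an integer matrix $M$ with rows $M_1,\ldots,M_R$ and with columns indexed by $J$,
a distinguished item $g$, and $q$ disjoint pairs of items $(i^+,i^-)$, for $i=1,\ldots,q$.

A \emph{move} is a non-zero vector $\delta \in \mathbb{Z}^J$
with $\delta_j \geqslant -1$ for all $j$ and with $M\delta \leqslant 0$.
The system is \emph{proper} if all entries of $M$ are at most $3$ in absolute value,
and every move satisfies
\begin{equation*}
	\sum_{j \in J}\delta_j=0, \qquad \delta_g=1, \qquad
	\delta_{i^+}=-\delta_{i^-} \in \{-1,1\} \quad (i=1,\ldots,q).
\end{equation*}
A vector $\gamma \in \{-3,\ldots,3\}^q$ is \emph{safe}
if there is no move with $\gamma_i\delta_{i^+} \leqslant 2$ for all $i$.
\end{definition}

Each coordinate of $\gamma$ can rule out at most one of the two values of $\delta_{i^+}$,
and in this way it fixes the value of one variable.

\begin{lemma}\label{lemma_system}
Given $\varphi$ and $q$, one can construct in polynomial time a proper system
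that has a safe vector if and only if
some assignment to $u_1,\ldots,u_q$ has no extension satisfying $\varphi$.
\end{lemma}

\begin{proof}
The items come in pairs: $(g,g')$;
a pair $(y_i,y_i')$ for each $i \leqslant s$;
and a pair $(i^+,i^-)$ for each $i \leqslant q$.
The rows of $M$ state that the two coordinates of $\delta$ in each pair sum to zero, and that
\begin{align*}
	&0 \leqslant \delta_{y_i} \leqslant \delta_g && \text{for } i \leqslant s, \\
	&\delta_{i^+}=2\delta_{y_i}-\delta_g && \text{for } i \leqslant q, \\
	&\sum_{u_i \in C}\delta_{y_i}+\sum_{\lnot u_i \in C}(\delta_g-\delta_{y_i}) \geqslant \delta_g
		&& \text{for each clause } C.
\end{align*}
Here each equation is written as two inequalities.

Because of the pairs, all coordinates of a move lie in $\{-1,0,1\}$ and sum to zero.
Also $\delta_g \geqslant 0$, and $\delta_g=0$ would force $\delta=0$.
Thus $\delta_g=1$, and the moves correspond exactly to the satisfying assignments of $\varphi$,
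with $\delta_{y_i}$ being the value of $u_i$.
Furthermore, $\delta_{i^+}=1$ if $u_i$ is true and $\delta_{i^+}=-1$ if it is false.
So the system is proper.

Given an assignment to $u_1,\ldots,u_q$ with no satisfying extension,
put $\gamma_i=-3$ if $u_i$ is true and $\gamma_i=3$ otherwise.
A move with $\gamma_i\delta_{i^+} \leqslant 2$ for all $i$ would extend this assignment,
so $\gamma$ is safe.
Conversely, given a safe $\gamma$, let $u_i$ be true if $\gamma_i \leqslant 0$ and false otherwise.
A satisfying extension would give a move with $\gamma_i\delta_{i^+} \leqslant 0$ for all $i$,
so there is none.
\end{proof}

From now on, a proper system is fixed.
Coefficients will be represented by numbers of edges, so they have to be positive.
Define a matrix $A$ with rows $A_0,\ldots,A_R$ by
\begin{equation*}
	A_{0,j}=3, \qquad A_{r,j}=3M_{r,j}+24r \quad (r=1,\ldots,R).
\end{equation*}
Each column of $A$ increases by at least $3$ from one row to the next.
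Also put $\pi_g=m+1$, and $\pi_j=m$ for $j \neq g$.

The next lemma shows that the moves are exactly the profitable changes of the packing,
even if the constraints have some slack and the profits are slightly perturbed.

\begin{lemma}\label{lemma_packing}
Let $Q>2mE$, and let $p_j=Q\pi_j+\epsilon_j$, with $0 \leqslant \epsilon_j \leqslant E$, for all $j \in J$.
\begin{enumerate}
\item Every move $\delta$ satisfies $A\delta \leqslant 0$ and $p \cdot \delta>0$.
\item Let $\delta \in \mathbb{Z}^J$ satisfy $\delta_j \geqslant -1$ for all $j$,
	$A_r \cdot \delta \leqslant 2$ for all $r$, and $p \cdot \delta \geqslant 0$.
	Then $\delta=0$ or $\delta$ is a move.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\sum_j \delta_j$. In both parts $S \leqslant 0$: in the second one this follows from row $0$.
Since $\delta_j \geqslant -1$, this gives $\sum_j|\delta_j| \leqslant 2m$.
Therefore, $p \cdot \delta$ differs from $Q(mS+\delta_g)$ by less than $Q$.

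For a move, $S=0$ and $\delta_g=1$.
Then $p \cdot \delta>0$, $A_0 \cdot \delta=0$,
and $A_r \cdot \delta=3M_r \cdot \delta \leqslant 0$ for $r \geqslant 1$.

In the second part, suppose that $S \leqslant -1$.
Then $\delta_g \leqslant S+m-1 \leqslant m-2$,
so $mS+\delta_g \leqslant -2$ and $p \cdot \delta<0$, a contradiction.
Thus $S=0$, and $3M_r \cdot \delta=A_r \cdot \delta \leqslant 2$ for $r \geqslant 1$.
By integrality, $M\delta \leqslant 0$.
\end{proof}

\section{Reducing a packing problem to a graph}\label{section_frames}

The target graphs for Scenarios~2 and~3 have the same general form,
which is described in this section.

\begin{definition}
A \emph{frame} is a graph with a \emph{root} $o$ and an \emph{item vertex} $v_j$ for each $j \in J$,
formed by the following paths, which share no vertices other than the root and the item vertices:
\begin{itemize}
\item \emph{tails}, each starting at the root and ending in a vertex of degree one;
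\item \emph{supply paths}, each leading from the root to an item vertex
	through at least one \emph{inner} vertex,
	with at least three such paths for every item.
\end{itemize}
Every vertex $u$ of the frame has an integer weight $w(u) \geqslant 2$.
The graph $G$ of the frame is obtained by attaching $w(u)-1$ new leaves to each $u$.
It is required that
\begin{enumerate}
\item $w(o)>n/2$, and
\item the degree in $G$ of the root, and of each item vertex, is shared by no other vertex.
\end{enumerate}
\end{definition}

The term \emph{tail vertex} excludes the root.
The set consisting of a vertex $u$ of the frame and its leaves is denoted by $[u]$, so $|[u]|=w(u)$.
Every block of $G$ is an edge or a union of internally disjoint paths between two vertices.
Hence $G$ is planar and has treewidth two.

The bridges of $G$ are the edges of the tails and the edges leading to leaves.
The \emph{size} of a bridge is the number of vertices that it separates from the root,
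and it is less than $n/2$.
Let $b$ be the number of different sizes, and let $t=b+m+1$.
These will be the bounds on the numbers of labels and of tiles.

The next lemma shows that either bound determines the design on the bridges.
Its first step is the argument used by Ellis-Monaghan et al.~\cite{EllisMonaghan} for trees.

\begin{lemma}\label{lemma_bridges}
Let a design of the graph of a frame satisfy Scenario~2,
and let it have at most $t$ tiles or at most $b$ labels.
Then, after renaming the labels and reversing all edges with some of the labels,
every label is a size,
and every bridge is directed away from the root and labelled with its size.
\end{lemma}

\begin{proof}
Consider two bridges with the same label $a$,
and let $X$ and $X'$ be the sets they separate from the root.
Then $z(X)=\pm\unit_a$, with the plus sign if the bridge is directed away from the root,
and likewise for $X'$.
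If the signs differ, then $X+X'$ is balanced and has fewer than $n$ elements,
contrary to Lemma~\ref{lemma_balance}.
So the signs agree, and the second part of that lemma gives $|X|=|X'|$.
Thus bridges with the same label have the same size and the same direction relative to the root.
If there are at most $b$ labels, then there is exactly one label for each size and no other labels,
and the claim follows.

Now let there be at most $t$ tiles.
It is enough to show that there are at most $b$ labels.
Call a vertex \emph{pendant} if it is a leaf or a tail vertex.
All edges at a pendant vertex are bridges,
and its \emph{upper edge}, the one towards the root, has a greater size than the others.
Since a label determines the size,
pendant vertices with equal tiles have upper edges with the same label and the same size.
So the pendant vertices have at least $b$ different tiles.
The root and the item vertices have $m+1$ further tiles,
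which no other vertex can have because of the degrees.

This already gives $t$ tiles.
Consequently, pendant vertices with upper edges of equal size have equal tiles,
and so only $b$ labels occur on the bridges.
Moreover, every inner vertex has the tile of a pendant vertex.
Every edge of a supply path is incident to an inner vertex,
and hence has one of the same $b$ labels.
\end{proof}

The intended designs extend this labelling to the supply paths.

\begin{definition}
A design of the graph of a frame is \emph{natural} if
\begin{itemize}
\item every bridge is directed away from the root and labelled with its size;
\item every supply path is directed away from the root and does not use the label $1$;
\item every inner vertex has the same tile as some tail vertex.
\end{itemize}
The \emph{profit} $p_j$ of an item is the sum of the labels of the edges entering $v_j$, minus $w(v_j)$.
\end{definition}

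The profit is the number of vertices saved by closing some free ends with $[v_j]$,
instead of closing them with pieces of tails.

\begin{lemma}\label{lemma_size}
Consider a natural design with all profits positive.
Every non-empty balanced multiset with at most $n$ elements contains the root exactly once.
If a balanced multiset $X$ contains the root once and each $v_j$ exactly $1+\delta_j$ times,
then $|X|=n-p \cdot \delta$.
\end{lemma}

\begin{proof}
For a vertex $u$, let $\rho(u)$ be $1$, plus the sum of the labels of the edges leaving $u$,
minus the sum of the labels of the edges entering $u$.
By the definition of size, $\rho(u)=0$ for leaves and tail vertices,
and hence also for inner vertices.
Furthermore, $\rho(v_j)=-p_j$.
In a balanced multiset $X$, the labels cancel out, so
\begin{equation*}
	|X|=\sum_{u \in X}\rho(u)=x\rho(o)-\sum_{j \in J}(1+\delta_j)p_j,
\end{equation*}
where $x$ is the multiplicity of the root and $1+\delta_j$ is that of $v_j$.
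For $x=1$, subtracting the same equation for $V$ gives $|X|=n-p \cdot \delta$.
For $x=0$, the equation gives $|X| \leqslant 0$.
If $x \geqslant 2$, then $X$ has at least $2(w(o)-1)$ leaves,
since edges labelled $1$ enter only leaves.
In this case $|X| \geqslant 2w(o)>n$.
\end{proof}

It remains to fix the parameters shared by the two reductions.
There are $L=R+1+2q$ \emph{levels}, which are, from the highest to the lowest,
\begin{equation*}
	0,\; h_1,\; h_1',\; \ldots,\; h_q,\; h_q',\; 1,\; \ldots,\; R.
\end{equation*}
The levels $0,\ldots,R$ stand for the rows of $A$.
Each level $\ell$ is given a \emph{class} $c(\ell) \in \{1,\ldots,L\}$,
so that $c(h_i)=c(h_i')$ for all $i$, and there are no other coincidences.
Put
\begin{equation*}
	D=2L+1, \qquad E=m+18D, \qquad Q=2mE+1, \qquad Z=Q(m+2)+LD.
\end{equation*}

Each reduction will specify the tails and the supply paths,
with all tail vertices and inner vertices of weight less than $2Z$.
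Every supply path will have a class.
Each item will have three supply paths of class $c(0)$.
The items $i^+$ and $i^-$ will have three supply paths of class $c(h_i)$ each,
and the other items will have none of this class.
Finally, each level will have a \emph{value} $\beta_\ell \geqslant Z$,
with $0<\beta_{h_i}-\beta_{h_i'} \leqslant 6D$.

The remaining weights are then defined as follows.
Let each supply path to $v_j$ contribute the value of the lowest level of its class,
let $W_j$ be the sum of these contributions, and put
\begin{equation*}
	w(v_j)=W_j-Q\pi_j-\eta_j.
\end{equation*}
The numbers $\eta_j \in \{0,\ldots,m-1\}$ are chosen so that
the degrees of the item vertices in $G$ are pairwise different modulo $m$.
Since $W_j \geqslant 3Z$, one has $w(v_j)>2Z$,
and these degrees exceed the degrees of all tail vertices and inner vertices.
The weight of the root is one more than the sum of all other weights.
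Then $w(o)>n/2$, and the root has a greater degree than every other vertex.
So both requirements on a frame are met.
In both reductions, the numbers of paths and all weights will be polynomial in the size of the system,
and so $G$, $b$ and $t$ are computed in polynomial time.

The freedom left to the designer is described by an \emph{allocation},
which assigns to every supply path a level of its class.
There is a choice only for the paths of the classes $c(h_i)$.
For $j \in \{i^+,i^-\}$, let $f_j \in \{0,1,2,3\}$ be the number of paths to $v_j$ allocated to $h_i$,
and put $\gamma_i=f_{i^+}-f_{i^-}$.
The allocation is called \emph{safe} if this vector $\gamma$ is safe.
Every vector in $\{-3,\ldots,3\}^q$ arises from some allocation.
So, by Lemma~\ref{lemma_system}, deciding whether a safe allocation exists is $\Stwo$-hard.

Suppose that the last edge of every supply path enters the item vertex
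and is labelled with the value of the allocated level.
Then the profits, defined as for natural designs, are $p_j=Q\pi_j+\epsilon_j$,
where $\epsilon_j=\eta_j+f_j(\beta_{h_i}-\beta_{h_i'})$ for $j \in \{i^+,i^-\}$,
and $\epsilon_j=\eta_j$ for the other items.
Thus $0 \leqslant \epsilon_j \leqslant E$,
the profits are positive, and Lemma~\ref{lemma_packing} applies to them.

\section{Computational complexity of the optimal pot problems}\label{section_hardness}

This section proves the lower bounds matching Theorem~\ref{theorem_upper}.

Scenario~1 does not need frames.
Vertices of different degrees have different tiles,
and it is already hard to tell whether one tile for each degree is enough.

\begin{theorem}\label{theorem_scenario_1}
The decision problem for $T_1$ is NP-hard.
\end{theorem}

\begin{proof}
The reduction is from positive one-in-three satisfiability~\cite{Schaefer}.
An instance is a family of three-element clauses over variables $1,\ldots,s$,
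in which every variable occurs.
The question is whether some assignment makes exactly one variable true in each clause.

The graph $G$ has a vertex for each clause, and a complete graph on seven more vertices.
All these vertices are joined to a hub, which also has $s+1$ leaves.
For every occurrence of a variable $i$ in a clause,
two new vertices are joined to the vertex of that clause,
and each of them gets $i+6$ leaves.
The clause vertices and the vertices of the complete graph have degree $7$,
the vertices for a variable $i$ have degree $i+7$,
and the hub has a still greater degree.
Together with the leaves, this gives $s+3$ different degrees.
It is claimed that $T_1(G) \leqslant s+3$ if and only if the instance has a solution.

Let a design have at most $s+3$ tiles.
Then vertices of equal degree have equal tiles, and hence equal in-degrees.
In particular, all leaves have the same in-degree.
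Therefore, for each $i$, the edges between the vertices for $i$ and the clause vertices
either all enter the clause vertices or all leave them.
Call the variable $i$ true in the former case.
Let $d$ be the common in-degree of the vertices of degree $7$.
The in-degrees in the complete graph, with the edges from the hub included,
sum to a number between $21$ and $28$, so $d \in \{3,4\}$.
The vertex of a clause with $r$ true variables has in-degree $2r$ or $2r+1$.
Thus, either every clause has exactly one true variable, or every clause has exactly two.
In the latter case, the complementary assignment is a solution.

Conversely, given a solution, use a single label.
Direct all edges at leaves towards the leaves,
and direct the edges between variables and clauses according to the solution.
Direct the edges from the hub to the clause vertices, and from the complete graph to the hub.
Orient the complete graph as a regular tournament.
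Then all vertices of degree $7$ have in-degree $3$, and there is one tile for each degree.
\end{proof}

In Scenario~2, the designer could try to label the supply paths in unintended ways.
This is prevented by two long tails.
They provide a piece leading from each of their labels to each smaller one,
and the weight of every inner vertex can be measured against these pieces.

\begin{theorem}\label{theorem_scenario_2}
The decision problems for $T_2$ and for $B_2$ are $\Stwo$-hard,
even for planar graphs of treewidth two.
\end{theorem}

\begin{proof}
The frame has two identical tails.
Going away from the root, a tail has three vertices for each level $\ell$,
from the highest level to the lowest, of weights
\begin{equation*}
	D, \qquad D+2c(\ell)-1, \qquad D+2c(\ell),
\end{equation*}
followed by a last vertex of weight $Z$.
All weights except the last are at least $D$ and less than $2D$.
Let $\alpha_\ell$ be the size of the edge between the first two vertices of level $\ell$,
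and let the value $\beta_\ell$ be the size of the edge following its third vertex.
Then $0<\beta_{h_i}-\beta_{h_i'}<6D$.
Also, $\alpha_{\ell'} \geqslant \beta_\ell$ if and only if $\ell'$ is not lower than $\ell$.

A supply path of class $c$ has two inner vertices,
of weights $D+2c-1$ and $D+2c$, in this order from the root.
The paths of the classes $c(0)$ and $c(h_i)$ were listed in Section~\ref{section_frames}.
After them, for $r=1,\ldots,R$ in turn,
the item $j$ gets as many paths of class $c(r)$ as are needed
to bring its total number of paths to $A_{r,j}$.
This is possible, because the columns of $A$ increase by at least $3$.

Every allocation defines a natural design,
in which a path allocated to level $\ell$ is labelled like the three tail edges
from the one of size $\alpha_\ell$ to the one of size $\beta_\ell$.
This design has $b$ labels and $t$ tiles.

\textbf{Step 1} shows that a design satisfying Scenario~2,
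with at most $t$ tiles or at most $b$ labels,
is the design of some allocation, up to renaming and reversing labels.

Bring the design to the form given by Lemma~\ref{lemma_bridges}.
Then every label is $1$ or at least $Z$.
For a label $a \geqslant Z$, let $C_a$ be the set separated from the root by the edge of size $a$
in either of the tails, so that $z(C_a)=\unit_a$ and $|C_a|=a$.
For $a \geqslant a' \geqslant Z$, the piece $C_a \setminus C_{a'}$ of one tail
has the vector $\unit_a-\unit_{a'}$ and has $a-a'$ vertices.

Let $u$ be an inner vertex.
The vector $z([u])$ is determined by the two edges of the supply path at $u$.
The following four cases all contradict Lemma~\ref{lemma_balance}.
\begin{itemize}
\item
	At least one of the two edges is labelled $1$.
	For each such edge, remove a leaf from $[u]$ if the edge enters $u$,
	and add a leaf of the root if the edge leaves $u$.
	The resulting non-empty set $U$ has fewer than $Z$ vertices,
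	and $z(U)$ is $0$, $-\unit_a$ or $\unit_a$, for some $a \geqslant Z$.
	Accordingly, $U$ is a balanced proper subset of $V$, or $U \cup C_a$ is one,
	or $U$ has the same vector as the larger set $C_a$.
\item
	Both edges leave $u$, with labels $a,a' \geqslant Z$.
	Take $C_a$ and $C_{a'}$ in different tails.
	Then $[u] \cup C_a \cup C_{a'}$ is a balanced proper subset of $V$.
\item
	Both edges enter $u$, with labels $a,a' \geqslant Z$.
	Again take $C_a$ and $C_{a'}$ in different tails.
	Then $[u]$ has the same vector as the larger set $C_a \cup C_{a'}$.
\item
	An edge labelled $a$ enters $u$, an edge labelled $a'$ leaves it, and $Z \leqslant a \leqslant a'$.
	Then $[u] \cup (C_{a'} \setminus C_a)$ is a balanced proper subset of $V$.
\end{itemize}

So an edge labelled $a$ enters $u$ and an edge labelled $a'$ leaves it, with $a>a' \geqslant Z$.
The sets $[u]$ and $C_a \setminus C_{a'}$ have the same vector,
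and Lemma~\ref{lemma_balance}, applied in both directions, gives $w(u)=a-a'$.
Since $w(u)<2D$ and every tail vertex has weight at least $D$,
the piece $C_a \setminus C_{a'}$ consists of a single tail vertex with its leaves.
This vertex has the same weight and the same tile as $u$.

It follows that each supply path is directed in one way or the other,
and that its inner vertices, taken in this direction, copy two consecutive vertices of a tail.
In a tail, a vertex of weight $D+2c$ is never followed by a vertex of weight $D+2c-1$.
Hence a path of class $c$ is directed away from the root,
and copies the second and the third vertex of a level of class $c$.
This defines the allocation.

\textbf{Step 2} shows that the design of an allocation satisfies Scenario~2
if and only if the allocation is safe.

Let $N_{\ell,j}$ be the number of paths to $v_j$ allocated to level $\ell$ or higher.
Let $\delta \in \mathbb{Z}^J$, with $\delta_j \geqslant -1$ for all $j$.
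It is claimed that a balanced multiset with one root and with $1+\delta_j$ copies of each $v_j$
exists if and only if
\begin{equation}\label{equation_levels}
	N_\ell \cdot \delta \leqslant 2 \quad \text{for all levels } \ell.
\end{equation}

For a fixed $\ell$, sum the coordinates $a \geqslant \beta_\ell$ of the vectors $z(u)$.
The root contributes $-2-\sum_j N_{\ell,j}$, where the term $-2$ comes from the tails.
The vertex $v_j$ contributes $N_{\ell,j}$.
Every other vertex contributes $0$ or $1$:
it has one incoming edge, whose label exceeds all its outgoing labels,
and at most one outgoing label other than $1$.
In a balanced multiset, the total is zero, and this gives~\eqref{equation_levels}.

Conversely, assume~\eqref{equation_levels},
and take $[o]$ together with $1+\delta_j$ copies of each $[v_j]$.
For each $\ell$, the copies of the item vertices
have no more incoming ends with labels at least $\beta_\ell$
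than the root has outgoing ends with such labels.
Going from the highest level down,
match each incoming end, labelled $\beta_\ell$,
to its own outgoing end of the root, labelled $a \geqslant \beta_\ell$,
and add the piece $C_a \setminus C_{\beta_\ell}$.
For each unmatched end of the root with a label $a \geqslant Z$, add $C_a$.
The resulting multiset is balanced, and the claim is proved.

By the claim and by Lemmas~\ref{lemma_balance} and~\ref{lemma_size},
Scenario~2 fails exactly when there is a vector $\delta$ as above
that satisfies~\eqref{equation_levels} and has $p \cdot \delta>0$.
For $r=0,\ldots,R$, the construction gives $N_r=A_r$.
So, by Lemma~\ref{lemma_packing}, any such $\delta$ is a move,
and every move has $p \cdot \delta>0$ and satisfies~\eqref{equation_levels} at these levels.
Since the system is proper, the remaining levels give, for every move,
\begin{equation*}
	N_{h_i'} \cdot \delta=3\sum_{j \in J}\delta_j+3\sum_{k \leqslant i}(\delta_{k^+}+\delta_{k^-})=0,
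	\qquad
	N_{h_i} \cdot \delta=f_{i^+}\delta_{i^+}+f_{i^-}\delta_{i^-}=\gamma_i\delta_{i^+}.
\end{equation*}
Thus Scenario~2 fails if and only if some move has $\gamma_i\delta_{i^+} \leqslant 2$ for all $i$,
that is, if and only if the allocation is not safe.

By the two steps, each of the conditions $T_2(G) \leqslant t$ and $B_2(G) \leqslant b$
is equivalent to the existence of a safe allocation.
\end{proof}

The long tails cannot be used in Scenario~3:
a tail and a supply path could exchange their continuations,
which would give a different graph of the same order.
Instead, each level gets its own short tails,
and such exchanges, a standard tool for this scenario~\cite{EllisMonaghan,Baek},
now take over the role of the rulers.

\begin{theorem}\label{theorem_scenario_3}
The decision problems for $T_3$ and for $B_3$ are $\Stwo$-hard,
even for planar graphs of treewidth two.
\end{theorem}

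\begin{proof}
Let the value $\beta_\ell$ be $Z$ plus $D$ times the number of levels lower than $\ell$.
A \emph{port} of class $c$ is a vertex of weight $c+1$ adjacent to the root.
A tail of level $\ell$ consists of a port of class $c(\ell)$
followed by a vertex of weight $\beta_\ell$, called a \emph{cap} of level $\ell$.
The frame has $\tau_\ell$ tails of level $\ell$,
where $\tau_\ell=3$ for the levels $h_i'$, and $\tau_\ell=2$ for all other levels.
The two edges of such a tail have sizes $\alpha_\ell=\beta_\ell+c(\ell)+1$ and $\beta_\ell$.
Since $c(\ell)+1<D$, the numbers $\alpha_\ell$ and $\beta_\ell$, over all levels, are pairwise different.

A supply path of class $c$ has one inner vertex, which is a port of class $c$.
The item $j$ has $A_{r,j}$ paths of class $c(r)$, for $r=0,\ldots,R$,
as well as the paths of the classes $c(h_i)$ listed in Section~\ref{section_frames}.
In $G$, a port of class $c$ has degree $c+2$, and a cap of level $\ell$ has degree $\beta_\ell$.
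So the degree of a vertex determines whether it is a leaf, a port, a cap, an item vertex or the root,
and also determines the class of a port and the level of a cap.

Given an allocation, let $N_{\ell,j}$ now be the number of paths to $v_j$
allocated exactly to level $\ell$.
Then $N_r=A_r$ for $r=0,\ldots,R$, and every move satisfies
\begin{equation}\label{equation_choice}
	N_{h_i} \cdot \delta=\gamma_i\delta_{i^+},
	\qquad
	N_{h_i'} \cdot \delta=-\gamma_i\delta_{i^+} \leqslant 3.
\end{equation}

\textbf{Step 1} shows that a safe allocation gives a design satisfying Scenario~3,
with $t$ tiles and $b$ labels.

Take the natural design in which a path allocated to level $\ell$
has labels $\alpha_\ell$ and $\beta_\ell$.
It has $t$ tiles and $b$ labels.
Let its pot realize a graph $H$ with at most $n$ vertices.
By Lemma~\ref{lemma_size}, the graph $H$ has one copy of the root
and $1+\delta_j$ copies of each $v_j$, with $p \cdot \delta \geqslant 0$.

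Edges labelled $\alpha_\ell$ can only lead from the root to ports with the tile of level $\ell$,
so $H$ has as many of these ports as $G$.
Edges labelled $\beta_\ell$ can only lead from these ports to caps and item vertices.
Hence $H$ has $\tau_\ell-N_\ell \cdot \delta$ caps of level $\ell$,
and $N_\ell \cdot \delta \leqslant \tau_\ell$ for all $\ell$.
By Lemma~\ref{lemma_packing}, either $\delta=0$ or $\delta$ is a move.
For a move, \eqref{equation_choice} would give $\gamma_i\delta_{i^+} \leqslant 2$ for all $i$,
which is impossible for a safe allocation.
Therefore, $\delta=0$.

Now the structure of $H$ is determined.
Every port is joined to the root, to its leaves, and to one cap or item vertex.
For each level, the number of caps, and the number of ports joined to each $v_j$, are the same as in $G$.
The numbers of leaves are prescribed by the tiles.
Thus $H$ is isomorphic to $G$.

\textbf{Step 2} shows that a design satisfying Scenario~3,
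with at most $t$ tiles or at most $b$ labels, gives a safe allocation.

Such a design also satisfies Scenario~2,
so it can be brought to the form given by Lemma~\ref{lemma_bridges}.
Consider the last edge of a supply path, and let it be directed from $x$ to $x'$.
One of $x$ and $x'$ is a port, and the other is an item vertex.
Take a bridge with the same label, directed from $y$ to $y'$,
and replace these two edges with edges from $x$ to $y'$ and from $y$ to $x'$.
The new graph $G'$ has the same tiles, and hence the same degrees.
It is connected, since otherwise the pot would realize a smaller graph.
So $G'$ is isomorphic to $G$.
There are three possibilities for the label.
\begin{itemize}
\item
	The label is $1$. Choose the bridge with $y=o$.
	Then the root has fewer leaves in $G'$ than in $G$, which is impossible.
\item
	The label is $\alpha_\ell$.
	Then $y'$ is a port that is not adjacent to the root in $G'$, which is impossible as well.
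\item
	The label is $\beta_\ell$.
	Then $y'$ is a cap of level $\ell$, and its only non-leaf neighbour in $G'$ is $x$.
	In $G$, the non-leaf neighbour of every such cap is a port of class $c(\ell)$.
	So $x$ is a port of class $c(\ell)$.
\end{itemize}
Thus the last edge of every supply path enters the item vertex,
and is labelled $\beta_\ell$ for some level $\ell$ of the path's class.
This defines an allocation, as well as profits $p_j$ to which Lemma~\ref{lemma_packing} applies.

Suppose that the allocation is not safe,
and let $\delta$ be a move with $\gamma_i\delta_{i^+} \leqslant 2$ for all $i$.
By Lemma~\ref{lemma_packing} and by~\eqref{equation_choice},
$N_\ell \cdot \delta \leqslant \tau_\ell$ for all levels, and $p \cdot \delta>0$.
Modify the set $V$ as follows.
Take each $[v_j]$ with multiplicity $1+\delta_j$,
and, for each level $\ell$, take $\tau_\ell-N_\ell \cdot \delta$ caps with their leaves instead of $\tau_\ell$.
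Since $z([v_j])=\sum_\ell N_{\ell,j}\unit_{\beta_\ell}$,
and a cap of level $\ell$ with its leaves has the vector $\unit_{\beta_\ell}$,
the resulting multiset is balanced.
It contains the root, and the number of its elements is
\begin{equation*}
	n+\sum_{j \in J}\delta_jw(v_j)-\sum_\ell \beta_\ell \, (N_\ell \cdot \delta)=n-p \cdot \delta<n.
\end{equation*}
This contradicts Lemma~\ref{lemma_balance}, so the allocation is safe.

By the two steps, each of the conditions $T_3(G) \leqslant t$ and $B_3(G) \leqslant b$
is equivalent to the existence of a safe allocation.
\end{proof}

\section{Conclusion}

The complexity of minimizing a pot has been determined
for both measures of its size and in all three scenarios.
The results are collected in Table~\ref{table_results}.

\begin{table}[h]
\centerline{\begin{tabular}{|c|c|c|}
\hline
	& tile types & bond-edge types \\
\hline
Scenario 1
	& NP-complete {\small (Thms~\ref{theorem_upper}, \ref{theorem_scenario_1})}
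	& one type is enough {\small \cite{EllisMonaghan}} \\
\hline
Scenario 2
	& $\Stwo$-complete {\small (Thms~\ref{theorem_upper}, \ref{theorem_scenario_2})}
	& $\Stwo$-complete {\small (Thms~\ref{theorem_upper}, \ref{theorem_scenario_2})} \\
\hline
Scenario 3
	& $\Stwo$-complete {\small (Thms~\ref{theorem_upper}, \ref{theorem_scenario_3})}
	& $\Stwo$-complete {\small (Thms~\ref{theorem_upper}, \ref{theorem_scenario_3})} \\
\hline
\end{tabular}}
\caption{Complexity of the optimal pot problem.}
\label{table_results}
\end{table}

In the proofs of Theorems~\ref{theorem_scenario_2} and~\ref{theorem_scenario_3},
the design obtained from a safe allocation meets both bounds at once.
Hence, in Scenarios~2 and~3, it is also $\Stwo$-complete to decide
whether there is a pot with at most $t$ tile types and at most $b$ bond-edge types.
The same proofs show that the step from trees,
for which Ellis-Monaghan et al.~\cite{EllisMonaghan} gave explicit optimal pots,
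to graphs of treewidth two already brings in the full difficulty of the problem.

The reductions use vertices of large degree, whereas the molecules made in laboratories have few arms.
Do the problems remain $\Stwo$-complete for graphs of bounded degree?
It would also be interesting to know how well the invariants can be approximated in polynomial time.

\end{document}
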